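\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extended boxes and long progressions]{Extended boxes in the optimal dimension, long progressions, and sets of positive upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that sets of positive upper Banach density contain corner-extended boxes, 3AP-extended boxes, and grids of $3^n$ points with all sufficiently large side lengths in the $\ell^p$-norm, $1<p<\infty$, $p\neq2$, as soon as each side ranges over a space of dimension at least $2$. This threshold is optimal, and it is new even for three-term progressions. In higher dimensions, independent of $p$, we obtain the same conclusion for every finite linear pattern, outside a finite set of exponents. In particular, we solve a problem of Durcik and Kova\v{c} on progressions of arbitrary length.
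\end{abstract}

\maketitle

\section{Introduction}

Density theorems of Euclidean Ramsey theory locate a prescribed pattern, in every large size, inside any measurable set $A\subseteq\R^D$ whose \emph{upper Banach density}
\[ \overline{\delta}(A):=\limsup_{N\to\infty}\sup_{x\in\R^D}\frac{|A\cap(x+[0,N]^D)|}{N^D} \]
is positive. Pairs of points were treated by Furstenberg, Katznelson, and Weiss \cite{FKW}, Falconer and Marstrand \cite{FM}, and Bourgain \cite{B}, who also handled simplices. Boxes were treated by Durcik and Kova\v{c} \cite{DK21} and, in the optimal dimensions, by Lyall and Magyar \cite{LM}.

Bourgain noticed that no such theorem holds for progressions $x,x+s,x+2s$ if $s$ is measured in the Euclidean norm. Cook, Magyar, and Pramanik \cite{CMP} obtained one by using $\|s\|_{\ell^p}$ with $1<p<\infty$, $p\neq2$, in dimensions that are large in terms of $p$. Durcik, Kova\v{c}, and Rimani\'{c} \cite{DKR} extended it to corners $(x,y),(x+s,y),(x,y+s)$. The most general result of this type is \cite[Theorem~3]{DK21}. It concerns \emph{corner-extended boxes}, which consist of the points
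\begin{equation}\label{eq:corner}
\begin{gathered}
(x_1+k_1s_1,\dots,x_n+k_ns_n,\,y_1,\dots,y_n),\quad k_1,\dots,k_n\in\{0,1\},\\
(x_1,\dots,x_n,\,y_1,\dots,y_j+s_j,\dots,y_n),\quad 1\le j\le n,
\end{gathered}
\end{equation}
with $x_j,y_j,s_j\in\R^{d_j}$. Again it requires all $d_j$ to be large in terms of $p$. All three papers leave the correct dimensional threshold open, even for a single progression. The paper \cite{DK21} also leaves open, in every dimension, the case of the \emph{grid}
\begin{equation}\label{eq:grid}
(x_1+k_1s_1,\dots,x_n+k_ns_n),\quad k_1,\dots,k_n\in\{0,1,2\},
\end{equation}
which contains the 3AP-extended boxes studied there. Our first result settles both questions.

\begin{theorem}\label{thm:1}
Let $1<p<\infty$, $p\neq2$, and $d_1,\dots,d_n\geq2$. For every measurable set $A\subseteq(\R^{d_1}\times\dots\times\R^{d_n})^2$ with $\overline{\delta}(A)>0$ there is $\lambda_0$ such that, for all $\lambda_1,\dots,\lambda_n\geq\lambda_0$, the set $A$ contains a corner-extended box \eqref{eq:corner} with $\|s_j\|_{\ell^p}=\lambda_j$ for each $j$. The same is true for grids \eqref{eq:grid} in sets $A\subseteq\R^{d_1}\times\dots\times\R^{d_n}$.
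\end{theorem}

Note that $\lambda_0$ does not depend on the aspect ratios. The condition $d_j\geq2$ is necessary: for $d_1=1$, the points whose first coordinate is within $1/10$ of an integer form a counterexample.

\smallskip
Much less was known about $m$-term progressions with $m\geq4$. Durcik and Kova\v{c} \cite{DK22} showed that, for $p\notin\{1,\dots,m-1\}$ and $d\geq2^{m+3}(m+p)$, the $\ell^p$-sizes of gaps of such progressions in a dense subset of $[0,1]^d$ fill an interval of controlled length. They asked \cite[Problem~4]{DK22} whether a set of positive upper Banach density realizes all large sizes. Kova\v{c} and Santos Sep\v{c}i\'{c} \cite{KS} recently recorded this as unsolved for every $m\geq4$. The answer is affirmative.

\begin{theorem}\label{thm:2}
Let $m\geq3$, $p\in(1,\infty)\setminus\{2,\dots,m-1\}$, and $d>2^m$. For every measurable set $A\subseteq\R^d$ with $\overline{\delta}(A)>0$ and every sufficiently large $\lambda$, the set $A$ contains a progression $x,x+s,\dots,x+(m-1)s$ with $\|s\|_{\ell^p}=\lambda$.
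\end{theorem}

The theorem is false for the omitted exponents; see \cite[Proposition~4.1]{DKR}. We do not claim that the threshold $2^m$ is optimal, and for $m\geq4$ we do not know whether $d=2$ suffices.

\smallskip
Both theorems are instances of a statement about general linear patterns.

\begin{theorem}\label{thm:3}
Let $1<p<\infty$ and let $B_1,\dots,B_m\colon\R^{d_1}\times\dots\times\R^{d_n}\to\R^D$ be linear maps. Let $m_j$ be the number of distinct maps among their restrictions to the factor $\R^{d_j}$. Suppose that each $j$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $m_j\leq2$ and $d_j\geq2$;
\item[(ii)] $m_j=3$, $p\neq2$, and $d_j\geq2$;
\item[(iii)] $m_j\geq4$, $p\notin\{2,\dots,m_j-1\}$, and $d_j>2^{m_j}$.
\end{itemize}
For every measurable $A\subseteq\R^D$ with $\overline{\delta}(A)>0$ there is $\lambda_0$ such that, for all $\lambda_1,\dots,\lambda_n\geq\lambda_0$, there exist $x\in\R^D$ and $\mathbf{s}=(s_1,\dots,s_n)$ with $\|s_j\|_{\ell^p}=\lambda_j$ for each $j$ and $x+B_1\mathbf{s},\dots,x+B_m\mathbf{s}\in A$.
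\end{theorem}

The patterns \eqref{eq:corner} and \eqref{eq:grid} have $m_j=3$ for all $j$, so Theorem~\ref{thm:1} follows from case (ii). Theorem~\ref{thm:2} is the case $n=1$, $B_is=(i-1)s$. Case (i) with $p=2$ recovers the theorem on boxes from \cite{LM}.

As in \cite{CMP,DKR,DK21,DK22}, we compare the exact count of patterns with a smoothed one. Those papers control the smoothed count by multilinear singular integrals, which is the obstacle for $m\geq4$. We use instead the norm convergence theorem of Tao \cite{T} in the form proved by Austin \cite{A}. Ergodic theory was used earlier in \cite{FKW,Z} to find patterns in neighborhoods of $A$. In case (iii) the two counts are compared through the Gowers norm argument of \cite{CMP,DK22}.

Most of the work goes into case (ii), where that argument is unavailable because the $\ell^p$ circle is too thin. We reduce a smoothing inequality to a sublevel set estimate, a strategy due to Christ \cite{C} and to Christ, Durcik, and Roos \cite{CDR}. The reduction uses degree lowering and the dual--difference interchange of Peluse \cite{P} and Peluse and Prendiville \cite{PP}. Related comparison problems for discrete corners are studied in \cite{KKL,FKu}. Our sublevel set estimate, Theorem~\ref{thm:rigid}, is a robust form of infinitesimal rigidity of the $\ell^p$ unit distance graph. Its proof borrows self-correction by majority vote from property testing \cite{BLR,RS}.

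Section~\ref{sec:scheme} reduces Theorem~\ref{thm:3} to three propositions. Section~\ref{sec:comb} proves the first two, which already give Theorem~\ref{thm:2} for $m\geq4$. Section~\ref{sec:anal} derives the third from the rigidity theorem, and Section~\ref{sec:geom} proves that theorem.

\section{Scheme of the proofs}\label{sec:scheme}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ depending only on the fixed data, and $X\sim Y$ if $X\lesssim Y\lesssim X$. All sets and functions are Borel; removing a null set from $A$ allows this. In any dimension $d$ we put
\[ G(x):=\exp(-\pi|x|^2),\quad g_\rho(x):=\rho^{-d}G(x/\rho),\quad \chi_\xi(x):=\exp(2\pi i\,\xi\cdot x). \]
We also put $\Delta_hf(x):=f(x)\overline{f(x+h)}$, and $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_k}$ for a tuple $h$. The Gowers norms are given by $\|f\|_{U^k}^{2^k}=\iint\Delta_hf(x)\dd x\dd h$.

We will repeatedly use the box Cauchy--Schwarz inequality. If $h=(h_1,\dots,h_k)$ has independent random entries, $|b_i|\leq1$, and $b_i$ does not depend on $h_i$, then
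\begin{equation}\label{eq:box}
\Big|\E\,\Psi(h)\prod_{i=1}^kb_i(h)\Big|^{2^k}\leq\E\prod_{\iota\in\{0,1\}^k}\mathcal{C}^{|\iota|}\Psi(h^\iota).
\end{equation}
Here $h^0,h^1$ are independent copies of $h$, $h^\iota:=(h_1^{\iota_1},\dots,h_k^{\iota_k})$, and $\mathcal{C}$ is complex conjugation.

For $m\geq2$, a \emph{test function of order $m$} on $\R^d$ is a function of the form
\begin{equation}\label{eq:test}
\Phi(s)=\int_{([0,1]^d)^{m-1}}\prod_{i=1}^mf_i(u_1,\dots,u_m)\dd u_1\cdots\dd u_{m-1},\qquad u_m:=s-u_1-\dots-u_{m-1},
\end{equation}
where $|f_i|\leq1$ and $f_i$ does not depend on $u_i$. Test functions are continuous, by continuity of translations in $L^1_{\textup{loc}}$, and their translates are test functions. For a finite measure $\mu$ let $\|\mu\|_{\square^m}$ be the supremum of $|\int\Phi\dd\mu|$ over all such $\Phi$. Call a probability measure $\sigma$ \emph{$m$-smoothing} if
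\[ \lim_{\eps\to0^+}\|\sigma-\sigma*g_\eps\|_{\square^m}=0. \]
Finally, write $r:=d_1+\dots+d_n$ and $\boldsymbol{\lambda}\mathbf{s}:=(\lambda_1s_1,\dots,\lambda_ns_n)$.

\begin{proposition}\label{prop:main}
Let $B_1,\dots,B_m\colon\R^r\to\R^D$ be linear and let $\overline{\delta}(A)>0$. There are cubes $Q_\nu\subseteq\R^D$ with sides tending to infinity and a number $\mathfrak{m}>0$ such that the functions
\[ M_\nu(\mathbf{s}):=\frac1{|Q_\nu|}\int_{Q_\nu}\prod_{i=1}^m\one_A(x+B_i\mathbf{s})\dd x \]
satisfy, for every probability density $w$ on $\R^r$,
\[ \lim_{\min_j\lambda_j\to\infty}\ \limsup_{\nu\to\infty}\Big|\int M_\nu(\boldsymbol{\lambda}\mathbf{s})w(\mathbf{s})\dd\mathbf{s}-\mathfrak{m}\Big|=0. \]
\end{proposition}

\begin{proposition}\label{prop:high}
If $m\geq2$, $p\in(1,\infty)\setminus\{2,\dots,m-1\}$, and $d>2^m$, then the unit $\ell^p$ sphere in $\R^d$ carries an $m$-smoothing measure.
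\end{proposition}

\begin{proposition}\label{prop:plane}
For $1<p<\infty$ the unit $\ell^p$ circle in $\R^2$ carries a $2$-smoothing measure. If $p\neq2$, then it carries a $3$-smoothing measure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
In cases (i) and (ii) we restrict $s_j$ to a coordinate plane, so that $d_j=2$. Factors equal to $1$ can always be inserted below, so we may treat $m_j$ as an upper bound and assume $m_j\geq2$. Propositions~\ref{prop:high} and \ref{prop:plane} provide an $m_j$-smoothing measure $\sigma_j$ on the unit sphere of each factor.

Fix $\boldsymbol{\lambda}$, an index $j$, and all variables $s_l$ with $l\neq j$. The integrand of $M_\nu(\boldsymbol{\lambda}\mathbf{s})$ has the form $\prod_{i=1}^{m_j}h_i(x+C_is_j)$ with linear maps $C_i$ and $0\leq h_i\leq1$. Write $s_j=u_1+\dots+u_{m_j}$ as in \eqref{eq:test} and replace $x$ by $x-\sum_lC_lu_l$. This changes $M_\nu$ by an amount that tends to $0$ as $\nu\to\infty$, locally uniformly in $s_j$ and uniformly in the frozen variables. The $i$-th factor becomes $h_i(x+\sum_l(C_i-C_l)u_l)$, which does not depend on $u_i$. Averaging in $u_1,\dots,u_{m_j-1}$ thus gives, for each $x$, a test function of $s_j$.

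Put $\sigma:=\bigotimes_j\sigma_j$ and $w:=\bigotimes_j(\sigma_j*g_\eps)$. Replacing one factor at a time, we get
\[ \limsup_{\nu\to\infty}\Big|\int M_\nu(\boldsymbol{\lambda}\mathbf{s})\dd\sigma(\mathbf{s})-\int M_\nu(\boldsymbol{\lambda}\mathbf{s})w(\mathbf{s})\dd\mathbf{s}\Big|\leq\sum_{j=1}^n\|\sigma_j-\sigma_j*g_\eps\|_{\square^{m_j}}. \]
Fix $\eps$ so that the right hand side, which does not involve $\boldsymbol{\lambda}$, is below $\mathfrak{m}/3$. By Proposition~\ref{prop:main}, if all $\lambda_j$ are large, then $\int M_\nu(\boldsymbol{\lambda}\mathbf{s})\dd\sigma(\mathbf{s})>0$ for some $\nu$. Hence $M_\nu(\boldsymbol{\lambda}\mathbf{s})>0$ for some $\mathbf{s}$ in the support of $\sigma$, which gives the pattern.
\end{proof}

\section{Combinatorial results}\label{sec:comb}

We need two deep theorems. The first is \cite[Theorem~1.1]{A}: if $T_1,\dots,T_m$ are commuting probability-preserving $\Z^r$-actions, the functions $F_i$ are bounded, and $(I_N)$ is a F{\o}lner sequence in $\Z^r$, then $|I_N|^{-1}\sum_{k\in I_N}\prod_iF_i\circ T_i^k$ converges in $L^2$ to a limit that does not depend on $(I_N)$. The second is the multidimensional Szemer\'{e}di theorem \cite{FK}: given $m$ and $\alpha>0$, there is $K$ such that every subset of $\{1,\dots,K\}^m$ of density at least $\alpha$ contains points $k,k+l\mathbf{e}_1,\dots,k+l\mathbf{e}_m$ with $l\geq1$.

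\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose cubes $Q_\nu$ with sides tending to infinity in which the density of $A$ tends to $2\alpha:=\overline{\delta}(A)$. For $(x,u)$ uniformly distributed in $Q_\nu\times[0,1)^r$, consider the random point of $\{0,1\}^{\{1,\dots,m\}\times(\Z^r)^m}$ with coordinates
\[ X(i;k_1,\dots,k_m):=\one_A(x+B_iu+B_1k_1+\dots+B_mk_m). \]
After passing to a subsequence, its laws converge weakly to a measure $\mu$. Let $T_i$ be the $\Z^r$-action that shifts $k_i$. These actions commute, and they preserve $\mu$ because they correspond to translations of $x$. With $F_i:=X(i;0,\dots,0)$ we have
\[ \lim_{\nu\to\infty}\int_{k+[0,1)^r}M_\nu=\int\prod_{i=1}^mF_i\circ T_i^k\dd\mu,\qquad k\in\Z^r. \]
Every sequence of lattice cubes with growing sides is a F{\o}lner sequence. By Austin's theorem there is therefore a number $\mathfrak{m}$ with the following property: given $\eps>0$, for all large integers $R$ the average of $M_\nu$ over any lattice cube of side $R$ has a limit within $\eps$ of $\mathfrak{m}$. Fix such an $R$. As $\min_j\lambda_j\to\infty$, the $L^1$ distance between the density of $\boldsymbol{\lambda}\mathbf{s}$ and its conditional expectation on the grid of side $R$ tends to $0$. The stated limit follows.

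To see that $\mathfrak{m}>0$, we average in the manner of Varnavides \cite{V}. Fix $\mathbf{s}$. For a proportion at least $\alpha-o(1)$ of the points $x\in Q_\nu$, the set of $k\in\{1,\dots,K\}^m$ with $x+\sum_ik_iB_i\mathbf{s}\in A$ has density at least $\alpha$. Applying the Szemer\'{e}di theorem for each such $x$ gives
\[ \liminf_{\nu\to\infty}\sum_{l=1}^KM_\nu(l\mathbf{s})\geq\alpha K^{-m}. \]
Average over $\mathbf{s}\in[0,R]^r$, use Fatou's lemma, and let $R\to\infty$. We get $K\mathfrak{m}\geq\alpha K^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Take a smooth $\psi\geq0$ with $\psi(d^{-1/p})>0$, supported in a compact interval $J\subset(0,\infty)$, and put
\[ w_\tau(s):=\prod_{i=1}^d\psi(s_i)\exp(2\pi\mathrm{i}\tau s_i^p). \]
For continuous $\Phi$, the push-forward of $\Phi w_0\dd s$ under $s\mapsto\|s\|_{\ell^p}^p$ has a continuous density. Its value at $1$ is a constant multiple of $\int\Phi\dd\sigma$, for a probability measure $\sigma$ on the sphere. Fourier inversion gives $|\int\Phi\dd\sigma|\lesssim\int_\R|\int\Phi w_\tau|\dd\tau$, and hence
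\[ \|\sigma-\sigma*g_\eps\|_{\square^m}\lesssim\int_\R\|w_\tau-w_\tau*g_\eps\|_{\square^m}\dd\tau. \]
The integrand tends to $0$ pointwise and is at most $2\|w_\tau\|_{\square^m}$. It remains to show that this majorant is integrable.

Apply \eqref{eq:box} to $u_1,\dots,u_m$, with $u_m$ uniform in a large fixed cube. The resulting integral splits over the coordinates:
\[ \|w_\tau\|_{\square^m}^{2^m}\lesssim\bigg(\int_{[-1,1]^{m-1}}\Big|\int_\R\Delta_h\psi(u)\exp(2\pi\mathrm{i}\tau\phi_h(u))\dd u\Big|^2\dd h\bigg)^d. \]
Here $\phi_h$ is, up to sign, the iterated difference of $u^p$ with steps $h_1,\dots,h_{m-1}$. By the assumption on $p$, the $m$-th derivative of $u^p$ has no zeros on $J$. Thus $|\phi_h'|\sim|h_1\cdots h_{m-1}|\gtrsim|\phi_h''|$ on the support of $\Delta_h\psi$. Integration by parts bounds the square of the inner integral by $O(|\tau h_1\cdots h_{m-1}|^{-\beta})$ for every $0<\beta<1$. Consequently $\|w_\tau\|_{\square^m}\lesssim_\beta\min\{1,|\tau|^{-\beta d/2^m}\}$, which is integrable for $\beta$ close to $1$.
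\end{proof}

\section{Analytical results}\label{sec:anal}

Let $p':=p/(p-1)$. We parametrize a quarter of the $\ell^p$ circle by its slope $t>0$:
\begin{gather*}
\gamma(t):=(1+t^{p'})^{-1/p}(t^{p'-1},-1),\qquad \gamma'(t)=\kappa(t)v(t),\\
v(t):=(1,t),\qquad \kappa(t):=(p'-1)t^{p'-2}(1+t^{p'})^{-1-1/p}.
\end{gather*}
The next lemma is the only place where the assumption $p\neq2$ is used.

\begin{lemma}\label{lm:indep}
If $p\neq2$, then the nine functions $t^i\kappa^2$ $(0\leq i\leq3)$, $t^i\kappa'$ $(0\leq i\leq2)$, and $t^i\kappa$ $(0\leq i\leq1)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $q_3\kappa+q_2\kappa'/\kappa+q_1=0$ for polynomials with $\deg q_j\leq j$. As functions of $\log t$, the $q_j$ and
\[ \frac{\kappa'}{\kappa}=\frac{p'-2}{t}-\frac{(2p'-1)t^{p'-1}}{1+t^{p'}} \]
are meromorphic, while $\kappa$ has a branch point at $i\pi/p'$. Hence $q_3=0$ and
\[ \big((p'-2)q_2+tq_1\big)+t^{p'}\big(tq_1-(p'+1)q_2\big)=0. \]
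Both brackets have degree at most $2$, and $p'$ is either a non-integer or at least $3$. So both brackets vanish, and $q_1=q_2=0$.
\end{proof}

Fix a closed dyadic interval $I\subset(0,\infty)$. If $p\neq2$, choose it so that the Wronskian of these nine analytic functions has no zeros on $I$. Let $\sigma$ be the image under $\gamma$ of normalized Lebesgue measure on $I$. The following facts hold for $t,t'\in I$.
\begin{itemize}
\item[(G1)] The map $(t,t')\mapsto\gamma(t)-\gamma(t')$ is injective off the diagonal, and its Jacobian has size $\sim|t-t'|$.
\item[(G2)] For $\zeta\in\R^2\setminus\{0\}$ we have $|\{t:|\zeta\cdot v(t)|\leq\eps\}|\lesssim\eps/|\zeta|$.
\item[(G3)] For every interval $J\subseteq I$ and $f\in L^2(\R^2)$, the function $\widetilde{f}:=\int_Jf(\cdot+\gamma(t))\dd t$ satisfies $\|\widetilde{f}(\cdot+u)-\widetilde{f}\|_2\lesssim|u|^{1/2}\|f\|_2$.
\end{itemize}
The first two are elementary. The third follows from Plancherel's theorem and van der Corput's bound $|\int_J\chi_\xi(\gamma(t))\dd t|\lesssim|\xi|^{-1/2}$.

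Fix a disc $\Omega\supseteq[-1,0]^2$. An \emph{edge} is a pair $e=(y,t)\in\Omega\times I$, and its \emph{endpoints} are $y$ and $z:=y+\gamma(t)$. The letters $e,y,t,z$ are always related in this way unless stated otherwise. Sets of edges are measured by $\textup{d}e=\textup{d}y\dd t$. For large $L$ put
\[ \omega(L):=\exp\big(-\sqrt{\log\log L}\,\big). \]

\begin{theorem}\label{thm:rigid}
Let $p\neq2$. There is $c>0$ such that the following holds for all large $L$ and all $\xi,\eta\colon\R^2\to\R^2$. The edges for which $\varphi_e:=\xi(y)-\eta(z)$ satisfies
\[ |\varphi_e\cdot v(t)|\leq1\quad\text{and}\quad|\varphi_e|\geq L \]
form a set of measure less than $\omega(L)^c$.
\end{theorem}

We postpone the proof to Section~\ref{sec:geom}. We assume $p\neq2$ from now on, except in the first paragraph of the proof of Proposition~\ref{prop:plane}.

Bounds of the form $\omega(L)^c$ will be proved by contradiction, with the following convention. We put $\delta:=\omega(L)^c$, where $c$ is small and then $L$ is large. The letter $C$ denotes constants that do not depend on $c$ or $L$ and may change from line to line. Thus constant factors are absorbed by powers of $\delta$, and $\delta^{-C}\leq L^{1/100}$. Moreover, since $\omega(L^{1/4})\sim\omega(L)$, any previously proved bound $\omega(L')^{c'}$ with $L'\geq L^{1/4}$ is smaller than $\delta^C$.

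Call $y,y'\in\Omega$ \emph{joined} if there are edges $e=(y,t)$ and $e'=(y',t')$ with the same endpoint $z$ and $|t-t'|\geq\delta^3$. These edges are unique by (G1). Call $(y_0,y_1,y_0',y_1')$ a \emph{cycle} if each $y_i$ is joined to each $y_j'$. A cycle involves eight edges.

\begin{lemma}\label{lm:cycle}
Let $\mu$ be a probability measure, and let $a_y,b_z,c_e$ be $O(1)$-bounded functions with $|\iint a_yb_zc_e\dd\mu\dd e|\geq\delta$. For joined points put $S(y,y'):=c_e\overline{c_{e'}}$. If $\delta$ is small, then the cycles with
\[ \Big|\int S(y_0,y_0')\overline{S(y_0,y_1')}\,\overline{S(y_1,y_0')}S(y_1,y_1')\dd\mu\Big|\geq\delta^C \]
form a set of measure at least $\delta^C$ in $\Omega^4$.
\end{lemma}

\begin{proof}
Remove $b_z$ by the Cauchy--Schwarz inequality in $z$ and $\mu$. Pairs with $|t-t'|<\delta^3$ contribute $O(\delta^3)$. On the rest, change variables from $(z,t,t')$ to $(y,y')$. This gives
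\[ \Big|\iiint a_y\overline{a_{y'}}\,S(y,y')J(y,y')\dd\mu\dd y\dd y'\Big|\gtrsim\delta^2, \]
where $J$ is supported on joined pairs and $0\leq J\lesssim\delta^{-3}$ by (G1). Now apply \eqref{eq:box} in $(y,y')$ and H\"older's inequality in $\mu$.
\end{proof}

\begin{lemma}\label{lm:phase}
There is $c>0$ such that the following holds for large $L$ and $\delta\geq\omega(L)^c$. Let $a_y,b_z,W_e$ be functions on $\R^2$ with $|a_y|,|b_z|\leq1$ and $|W_e(x)|+|\nabla W_e(x)|\lesssim\exp(-|x|)$, and let $\psi_e\in\R^2$. Then the edges with
\[ \Big|\int a_yb_zW_e\chi_{\psi_e}\dd x\Big|\geq\delta,\qquad|\psi_e\cdot v(t)|\leq\delta^{-1},\qquad|\psi_e|\geq L \]
form a set $E$ of measure less than $\delta$.
\end{lemma}

\begin{proof}
We may take $\delta=\omega(L)^c$. Suppose that $|E|\geq\delta$. Apply Lemma~\ref{lm:cycle}, with $\delta^2$ in place of $\delta$, to the probability measure with density proportional to $(1+|x|^2)^{-2}$ and to
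\[ c_e(x):=\beta_e\one_E(e)(1+|x|^2)^2W_e(x)\chi_{\psi_e}(x), \]
where the $\beta_e$ are suitable unimodular constants. For joined points put $\Psi(y,y'):=\psi_e-\psi_{e'}$. Integration by parts shows that a set of cycles of measure at least $\delta^C$ has all its edges in $E$ and satisfies
\[ |\Psi(y_0,y_0')-\Psi(y_0,y_1')-\Psi(y_1,y_0')+\Psi(y_1,y_1')|\leq\delta^{-C}. \]
Fixing $y_1$ and $y_1'$ suitably, we find functions $\xi,\widetilde{\xi}$ such that
\[ \psi_e-\psi_{e'}=\xi(y)-\widetilde{\xi}(y')+O(\delta^{-C}),\qquad e\in E, \]
for a set of joined pairs of measure at least $\delta^C$. Return to the variables $(y,t,t')$ and fix $t'$ suitably. Then $y'$ and $e'$ are functions of $z$, so we can put $\eta(z):=\widetilde{\xi}(y')-\psi_{e'}$. We get $\psi_e=\xi(y)-\eta(z)+O(\delta^{-C})$ on a subset of $E$ of measure at least $\delta^C$. After multiplying $\xi$ and $\eta$ by a suitable power of $\delta$, this contradicts Theorem~\ref{thm:rigid} with $L^{1/2}$ in place of $L$.
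\end{proof}

A \emph{system} consists of a square torus $\T$ of any side length, with normalized measure, and functions $a_y,b_z$ on $\T$ bounded by $1$. Let $\theta_{t,\rho}$ be the law of $u\gamma'(t)$, where $u\in\R$ has density $g_\rho$. Put
\[ P_e:=a_yb_z,\qquad\tau_t:=\theta_{t,1}-\theta_{t,1}*g_{1/L},\qquad F_e:=\tau_t*P_e. \]
Thus $F_e$ is the part of $P_e$ that is nearly constant in the tangent direction and has frequency $\gtrsim L$.

\begin{lemma}\label{lm:ridge}
There is $c>0$ such that $\int\|F_e\|_{L^2(\T)}^2\dd e\leq\omega(L)^c$ for all large $L$ and all systems.
\end{lemma}

\begin{proof}
For a function $F$ on $\T$ or $\R^2$, and probability measures $\mu_1,\dots,\mu_k$ on $\R^2$, put
\[ [F]_{\mu_1,\dots,\mu_k}:=\int\E\prod_{\iota\in\{0,1\}^k}\mathcal{C}^{|\iota|}F(x+h_1^{\iota_1}+\dots+h_k^{\iota_k})\dd x, \]
where $h_i^0,h_i^1$ are independent with law $\mu_i$. We write $[F]_{k,\rho}$ if all $\mu_i$ equal $g_\rho$. As usual, the $2^k$-th root of this quantity is a translation-invariant seminorm. By Plancherel's theorem it does not decrease when some $|\widehat{\mu_i}|$ is increased. We call this property \emph{monotonicity}.

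Let $N_k(L)$ be the supremum of $\int[F_e]_{k,1}\dd e$ over all systems. For $\rho\leq1$, the measure $\theta_{t,1}$ is an average of translates of $\theta_{t,\rho}$. The triangle inequality and a rescaling of $\T$ give
\begin{equation}\label{eq:rescale}
\int[F_e]_{k,\rho}\dd e\leq N_k(\rho L).
\end{equation}
Also, $\int_{\R^2}\Delta_hG=2^{-k}\exp(-\pi2^{k-2}\sum_i|h_i|^2)$ for a $k$-tuple $h$. Together with monotonicity, this implies
\begin{equation}\label{eq:window}
[F]_{k,1}\lesssim_k\int_\T\|G\,F(x_0+\cdot)\|_{U^k}^{2^k}\dd x_0,\qquad\int_\T[G\,F(x_0+\cdot)]_{k,\rho}\dd x_0\lesssim_k[F]_{k,\rho'}
\end{equation}
for $\rho\leq1$ and some $\rho'\leq\rho$ with $\rho'\sim_k\rho$.

\smallskip\noindent\emph{Step 1: for every $k\geq1$ there is $c_k>0$ such that $N_k(L)\leq\omega(L)^{c_k}$ for large $L$.}
Plancherel's theorem gives $N_1(L)\lesssim L^{-2}$. Let $k=l+2\geq2$ and suppose that $N_k(L)>\delta$. By \eqref{eq:window}, for some system and a set of points $x_0$ of measure at least $\delta^C$, the functions $f_e:=G\,F_e(x_0+\cdot)$ satisfy $\int\|f_e\|_{U^k}^{2^k}\dd e\geq\delta^C$. We claim that for each such $x_0$,
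\begin{equation}\label{eq:lower}
\int[f_e]_{k-1,\rho}\dd e\geq\delta^C,\qquad\rho:=L^{-1/2}.
\end{equation}
Then \eqref{eq:window} and \eqref{eq:rescale} give $N_{k-1}(\rho'L)\geq\delta^C$, contradicting the induction hypothesis.

To prove the claim, translate so that $x_0=0$. Let $h=(h_1,\dots,h_l)$ have independent entries with law $g_1$. Since $|f_e|\leq2G$, we have $\|\Delta_hf_e\|_2^2\lesssim\prod_ig_1(h_i)$, and so
\[ \|f_e\|_{U^k}^{2^k}=\int\|\widehat{\Delta_hf_e}\|_4^4\dd h\lesssim\E\,\|\widehat{\Delta_hf_e}\|_\infty^2. \]
For a set of edges of measure at least $\delta^C$ we can therefore choose a function $\phi_e(h)$ and a set $H_e$ of probability at least $\delta^C$ such that
\begin{equation}\label{eq:coef}
|\widehat{\Delta_hf_e}(\phi_e(h))|\geq\delta^C\quad\text{for }h\in H_e.
\end{equation}

Suppose that $l\geq1$. Average \eqref{eq:coef} over $H_e$, replacing the absolute value by a unimodular factor. In $\Delta_hf_e(x)$, expand only the factor evaluated at $x+h_1+\dots+h_l$, using
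\[ f_e=\int G\,P_e(\cdot-u)\dd\tau_t(u). \]
Each other factor is independent of some $h_i$, and one of them is $f_e(x)=O(G(x))$. Apply \eqref{eq:box} for fixed $(x,u)$. Then apply H\"older's inequality in $(x,u)$, bounding $|\tau_t|$ by $\pi_t:=\theta_{t,1}+\theta_{t,1}*g_{1/L}$, and translate $x$. We find that, with probability at least $\delta^C$ in $(h^0,h^1)$, all $h^\iota$ lie in $H_e$ and
\begin{equation}\label{eq:interchange}
\Big|\int(\Delta_{h^1-h^0}a_y)(\Delta_{h^1-h^0}b_z)\,W\chi_\psi\dd x\Big|\geq\delta^C,
\end{equation}
where
\[ \psi:=\pm\sum_{\iota\in\{0,1\}^l}(-1)^{|\iota|}\phi_e(h^\iota),\qquad W(x):=\int(\Delta_{h^1-h^0}G)(x+u)\chi_\psi(u)\dd\pi_t(u). \]
For $l=0$ the same holds directly by \eqref{eq:coef}, with $\tau_t$ in place of $\pi_t$.

We have $|W|+|\nabla W|\lesssim\exp(-|x|)$. Integration by parts in the factor $\theta_{t,1}$ also gives $|W|\lesssim|\psi\cdot v(t)|^{-1}\exp(-|x|)$, so \eqref{eq:interchange} forces $|\psi\cdot v(t)|\leq\delta^{-C}$. For each fixed $(h^0,h^1)$, Lemma~\ref{lm:phase} shows that \eqref{eq:interchange} holds with $|\psi|\geq L^{1/2}$ only on a set of edges of measure smaller than any fixed power of $\delta$. We discard these triples $(e,h^0,h^1)$.

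For each $e$ in a set of measure at least $\delta^C$, we can now fix $h^1$ so that, with probability at least $\delta^C$ in $h=h^0$,
\[ h\in H_e\quad\text{and}\quad\Big|\phi_e(h)-\sum_{i=1}^l\phi^{(i)}(h)\Big|\leq L^{1/2}. \]
Here $\phi^{(i)}$ collects terms with $\iota_i=1$, so it does not depend on $h_i$. Put $f^h:=\chi_{-\sum_i\phi^{(i)}(h)}\Delta_hf_e$. For such $h$, \eqref{eq:coef} shows that $g_\rho*f^h$ has a Fourier coefficient of size at least $\delta^C$. Since $|g_\rho*f^h|\lesssim\exp(-|x|)$, its $L^2$ norm is also at least $\delta^C$. Therefore
\[ \delta^C\leq\E\,\|g_\rho*f^h\|_2^2=\iint g_{\sqrt2\rho}(u)\,\E\Big[\Delta_h\Delta_uf_e(x)\prod_{i=1}^l\chi_{\phi^{(i)}(h)}(u)\Big]\dd x\dd u. \]
If $l=0$, this says that $[f_e]_{1,\rho}\geq\delta^C$. If $l\geq1$, apply \eqref{eq:box} for fixed $(x,u)$ and then H\"older's inequality, as before. This removes the characters and gives $[f_e]_{g_1,\dots,g_1,g_\rho}\geq\delta^C$, with $l$ copies of $g_1$. Monotonicity yields \eqref{eq:lower}.

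\smallskip\noindent\emph{Step 2: passage to the $L^2$ norm.}
Suppose that $\int\|F_e\|_2^2\dd e>\delta$. We have $\|F_e\|_2^2=\int_\T a_yb_zc_e$ with $c_e:=\overline{\tau_t*F_e}$. This function is bounded, and it is $O(1)$-Lipschitz in the direction $v(t)$. By Lemma~\ref{lm:cycle}, a set of cycles of measure at least $\delta^C$ satisfies
\[ \Big|\int_\T c_1\cdots c_8\Big|\geq\delta^C. \]
Here $c_i$ is $c_{e_i}$ or its conjugate, $e_1,\dots,e_8$ are the edges of the cycle, and $e_1,e_2$ join $y_0$ to $y_0'$. Let $t_i$ be the parameter of $e_i$. We know that $|t_1-t_2|\geq\delta^3$. By varying $y_1$ or $y_1'$ and using (G1), we see that the cycles with $|t_i-t_1|\leq\vartheta$ for some $i\geq3$ have measure $O(\vartheta)$. So we may assume that $|t_i-t_1|\geq\delta^C$ for all $i\geq2$.

Let $u_i,u_i'$, $2\leq i\leq8$, be independent real variables with density $g_\rho$, where $\rho$ is a high power of $\delta$. Put $h_i:=u_iv(t_i)+u_i'v(t_1)$. Translate $x$ by $\sum_iu_iv(t_i)$ and average. By the Lipschitz properties, up to an error $O(\rho)$ we may replace the first factor by $c_1(x+h_2+\dots+h_8)$ and omit $u_i$ from the $i$-th factor. The $i$-th factor is then independent of $h_i$. By \eqref{eq:box} we get $[c_1]_{\mu_2,\dots,\mu_8}\geq\delta^C$, where $\mu_i$ is the law of $h_i$.

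The separation of the parameters gives $|\widehat{\mu_i}|\leq\widehat{g_{\rho_1}}$ with $\rho_1=\delta^C$. By monotonicity and the triangle inequality, $[F_{e_1}]_{7,\rho_1}\geq\delta^C$. By (G1), the edges $e_1$ that arise have measure at least $\delta^C$. So \eqref{eq:rescale} gives $N_7(\rho_1L)\geq\delta^C$, contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
For a test function $\Phi$ of order $2$, (G3) gives $\int(\Phi(\cdot+u)-\Phi)\dd\sigma=O(|u|^{1/2})$. Thus $\sigma$ is $2$-smoothing for every $1<p<\infty$.

Now let $p\neq2$. For small $\eps$ put $\eps':=\eps^{11/10}$ and $\phi:=g_{\eps'}-g_\eps$. It suffices to prove
\begin{equation}\label{eq:block}
\|\sigma*\phi\|_{\square^3}\lesssim\omega(\eps^{-1/10})^c.
\end{equation}
Indeed, test functions are continuous, so we can telescope along the scales $\eps^{(11/10)^i}$, $i\geq0$. This gives
\[ \|\sigma-\sigma*g_\eps\|_{\square^3}\lesssim\sum_{i=0}^\infty\exp\Big(-c\sqrt{\log\log\eps^{-1/10}+i\log(11/10)}\,\Big), \]
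which tends to $0$ with $\eps$.

Let $\Phi$ be given by \eqref{eq:test} with $m=3$. Put $a_y:=f_2(-y,\cdot)$ for $-y\in[0,1]^2$ and $b_z:=f_1(z,\cdot)$ for $z\in[0,1]^2$, and let them vanish for other indices. With $y$ and $z$ independent for the moment,
\[ \Lambda:=\int\Phi\dd(\sigma*\phi)=\frac1{|I|}\int_I\iint f_3(-y,z)\,\big(\phi*(a_yb_z)\big)(\gamma(t)+y-z)\dd y\dd z\dd t. \]
Put $\ell:=\eps^{9/10}$ and $k_t:=\theta_{t,\ell}*\phi$. Extend $\gamma|_I$ to $\R$ with bounded second derivative, replace $t$ by $t+u$, and average in $u$ against $g_\ell$. Since $\|\nabla\phi\|_1\lesssim1/\eps'$, linearizing $\gamma$ replaces $\phi$ by $k_t$ with a total error $O(\ell+\ell^2/\eps')$. The Cauchy--Schwarz inequality and the substitution $x=\gamma(t)+y-z$ give
\[ |\Lambda|^2\lesssim\eps+\int_{|x|\lesssim1}\mathcal{I}(x,x)\dd x,\qquad\mathcal{I}(x,x'):=\int\big|\big(k_t*(a_yb_{y+\gamma(t)-x'})\big)(x)\big|^2\dd e. \]

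Next we decouple the two arguments of $\mathcal{I}$. Expanding the square,
\[ \mathcal{I}(x,x')=\iint\int_Ik_t(u)k_t(u')\int U(y)V(y+\gamma(t)-x')\dd y\dd t\dd u\dd u'. \]
Here $U(y):=a_y(x-u)\overline{a_y(x-u')}$, and $V$ is defined likewise from $b$. Both have $L^2$ norm at most $1$. Write $k_t(u)k_t(u')$ as its value at the left end of $I$ plus the integral of its $t$-derivative. Since $\|k_t\|_1\leq2$ and $\|\partial_tk_t\|_1\lesssim\ell/\eps'=\eps^{-1/5}$, (G3) gives
\[ |\mathcal{I}(x,x)-\mathcal{I}(x,x')|\lesssim\eps^{-1/5}|x-x'|^{1/2}. \]
Cover the range of $x$ by a grid of squares $Q$ of side $\eps^{4/5}$, with centers $x_Q$. On $Q$ we may replace $\mathcal{I}(x,x)$ by $\mathcal{I}(x,x_Q)$ with an error $O(\eps^{1/5})$. Then extend $a_y$ and $b_{z-x_Q}$ periodically from $Q$. This changes the average of $\mathcal{I}(\cdot,x_Q)$ over $Q$ by $O(\ell/\eps^{4/5})=O(\eps^{1/10})$.

We now have a system. Since $0\leq\widehat{\phi}\leq1-\widehat{g_\eps}$, Plancherel's theorem and Lemma~\ref{lm:ridge}, rescaled by $\ell$, bound this average by $\omega(\ell/\eps)^c$. As $\ell/\eps=\eps^{-1/10}$, this proves \eqref{eq:block}.
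\end{proof}

\section{Geometric results}\label{sec:geom}

It remains to prove Theorem~\ref{thm:rigid}. We begin with the case in which almost all edges in a small cube satisfy the equation very accurately. The differential identity at the end of the proof is essentially Lie's determining equation for the point symmetries of the family of translates of $\gamma$.

\begin{lemma}\label{lm:local}
There is $\alpha>0$ such that the following holds for all small $s$. Let $Q\subseteq\R^2\times I$ be a cube of side $s$. Let $\xi,\eta\colon\R^2\to\R^2$ take values within $\beta\leq1$ of vectors $\xi_0,\eta_0$ in the unit disc, respectively. If
\[ H(y,t):=\big(\xi(y)-\eta(y+\gamma(t))\big)\cdot v(t) \]
satisfies $|H|\leq s^{400}$ outside a subset of $Q$ of measure $\alpha|Q|$, then $|\xi_0-\eta_0|\lesssim\beta+s$.
\end{lemma}

\begin{proof}
Call $(y,t)$ \emph{bad} if $|H(y,t)|>s^{400}$. Write $X\approx Y$ for $X-Y=O(s^{398})$. Let $t_0$ be the $t$-coordinate of the center of $Q$, let $\rho$ be a small constant multiple of $s$, and put
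\[ J:=[t_0-\rho,t_0+\rho],\qquad R:=\{a\gamma'(t_0)+b\gamma''(t_0):|a|\leq\rho,\ |b|\leq\rho^2\}. \]
Then $\gamma(t)-\gamma(t_0)\in2R$ for $t\in J$. By averaging, there is $y_0$ such that the bad pairs occupy a proportion $O(\alpha)$ of $(y_0+20R)\times J$. Let $T$ be the set of $t\in J$ for which they occupy a proportion at most $\sqrt\alpha$ of $(y_0+20R)\times\{t\}$. Then $|J\setminus T|\lesssim\sqrt\alpha\,|J|$.

\smallskip\noindent\emph{Step 1: correcting $\xi$ and $\eta$.}
Put $U(y):=(\xi(y),\eta(y+\gamma(t_0)))\in\R^4$. Choose $t_1,\dots,t_4$ independently and uniformly in four subintervals of $J$ whose lengths and mutual distances are $\sim\rho$. Let $X_i$ be translation by $\gamma(t_i)-\gamma(t_0)$. Let $M$ be the $4\times4$ matrix of commuting operators with rows $(v(t_i),-X_iv(t_i))$, so that $MU=(H(\cdot,t_i))_{i=1}^4$. Laplace expansion gives
\[ \det M=\sum_{i<j}c_{ij}X_iX_j,\qquad c_{ij}=\pm(t_i-t_j)(t_k-t_l),\quad\{i,j,k,l\}=\{1,2,3,4\}. \]
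Thus $|c_{ij}|\sim\rho^2$. Also $\sum c_{ij}=0$, since $M$ is singular when all $X_i=1$. Define the random operator
\[ \mathcal{V}:=1-(c_{12}X_1X_2)^{-1}\det M. \]
It is a combination of five translations by vectors in $8R$, with bounded coefficients that sum to $1$. By (G1), each of these five random vectors has density $O(\rho^{-3})=O(1/|R|)$.

From $(\det M)U=(\operatorname{adj}M)MU$ we see that $U-\mathcal{V}U$ is a combination of boundedly many translates of the functions $H(\cdot,t_i)$, by vectors in $8R$ and with coefficients $O(\rho^{-2})$. Hence $U(y)\approx\mathcal{V}U(y)$ with probability $1-O(\alpha)$ whenever $y\in y_0+11R$ is random, independent of $\mathcal{V}$, and has density $O(1/|R|)$.

Let $\mathcal{V}'$ be an independent copy of $\mathcal{V}$. It follows that for \emph{every} $y\in y_0+3R$, with probability $1-O(\alpha)$,
\[ \mathcal{V}U(y)\approx\mathcal{V}\mathcal{V}'U(y)=\mathcal{V}'\mathcal{V}U(y)\approx\mathcal{V}'U(y). \]
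Let $U^*(y)$ be the coordinatewise lower median of $\mathcal{V}U(y)$. Then $U^*=(\xi_0,\eta_0)+O(\beta)$ everywhere. For every $y\in y_0+3R$ we have $U^*(y)\approx\mathcal{V}U(y)$ with probability $1-O(\alpha)$.

Let $H^*$ be formed from $U^*$ in the way $H$ is formed from $U$. The operator $\mathcal{V}$ commutes with translations. So for $y\in y_0+R$ and $t\in T$ we have
\[ H^*(y,t)\approx\big(\mathcal{V}H(\cdot,t)\big)(y)\approx0 \]
with probability $1-O(\sqrt\alpha)$. This is positive for small $\alpha$. Hence $H^*\approx0$ on all of $(y_0+R)\times T$.

\smallskip\noindent\emph{Step 2: differentiating the equation.}
Convolve $U^*$ with a smooth probability density supported in a disc of radius $\sim\rho^2$ contained in $R$. Denote the resulting functions again by $\xi,\eta,H$. They still satisfy $\xi=\xi_0+O(\beta)$ and $\eta=\eta_0+O(\beta)$. For multi-indices $|\nu|\leq2$ we have
\[ \partial_y^\nu H(y_0,t)=O(s^{394})\ \text{ for }t\in T,\qquad\partial_t^{11}\partial_y^\nu H(y_0,t)=O(s^{-26})\ \text{ for }t\in J. \]
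Some interval of length $s^{30}$ contains eleven points of $T$ at mutual distances $\gtrsim s^{30}$. Let $t_*$ be one of them. Lagrange interpolation at these points gives
\begin{equation}\label{eq:jet}
\partial_t^j\partial_y^\nu H(y_0,t_*)=O(s^{394-300}+s^{30-26})=O(s),\qquad j\leq10,\ |\nu|\leq2.
\end{equation}

Put $\mathcal{D}:=v(t)\cdot\nabla_y$ and $\mathcal{Y}:=\partial_t-\kappa(t)\mathcal{D}$. The vector field $\mathcal{Y}$ annihilates functions of $z=y+\gamma(t)$. Write $\xi=(\xi^{(1)},\xi^{(2)})$, and likewise for $\eta$. Define
\[ q_2:=\mathcal{D}(v\cdot\xi),\qquad q_3:=\mathcal{D}q_2,\qquad q_1:=\mathcal{D}\xi^{(2)}+\partial_tq_2. \]
For fixed $y$, each $q_j$ is a polynomial in $t$ of degree at most $j$. Direct calculation gives
\[ \mathcal{Y}H=\xi^{(2)}(y)-\eta^{(2)}(z)-\kappa q_2,\qquad\mathcal{Y}^2H=\kappa^2q_3-\kappa'q_2-\kappa q_1. \]
So $\mathcal{Y}^2H(y_0,\cdot)$ is a linear combination of the nine functions in Lemma~\ref{lm:indep}. By \eqref{eq:jet}, its derivatives of orders $0,\dots,8$ at $t_*$ are $O(s)$. The Wronskian is bounded away from zero on $I$, so all nine coefficients are $O(s)$. In particular $q_2(y_0,t_*)=O(s)$. Since $H$ and $\mathcal{Y}H$ are also $O(s)$ at $(y_0,t_*)$, we conclude that $\xi(y_0)-\eta(y_0+\gamma(t_*))=O(s)$.
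\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that the set $E$ of edges in question has measure at least $\delta=\omega(L)^c$. We will find a cube to which Lemma~\ref{lm:local} applies.

\smallskip\noindent\emph{Step 1: reduction to bounded functions.}
We start with the familiar argument for finding monotone paths. Call an edge $e$ of a given set \emph{low} at one of its endpoints if the edges $e'$ of that set with this same endpoint and $|\varphi_{e'}|\leq|\varphi_e|$ have $t$-measure less than $\delta^2$. At each endpoint the low edges have $t$-measure at most $\delta^2$. Delete from $E$ the edges that are low at $z$. From the remaining set, delete the edges that are low at $y$. At least half of $E$ survives.

For each surviving $e=(y,t)$, there is a set of pairs $(t',t'')$ of measure at least $\delta^4$ such that $y_0=y+\gamma(t')-\gamma(t'')\in\Omega$ is reached from $y$ along two edges with $|\varphi|\leq|\varphi_e|$. Then $|\xi(y)-\xi(y_0)|\leq2|\varphi_e|$. By (G1), these points $y_0$ fill a set of measure $\gtrsim\delta^8$. By Fubini's theorem, a single $y_0$ works for a set of edges of measure at least $\delta^C$. Subtract $\xi(y_0)$ from both $\xi$ and $\eta$. On these edges we now have $|\xi(y)|,|\eta(z)|\leq3|\varphi_e|$.

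Let $\vartheta$ be a high power of $\delta$. If $|\eta(z)|\leq\vartheta|\varphi_e|$, then $|\xi(y)\cdot v(t)|\lesssim\vartheta|\xi(y)|$. By (G2) such edges have measure $O(\vartheta)$, and the same holds with $\xi$ and $\eta$ interchanged. After deleting them, $|\xi(y)|$ and $|\eta(z)|$ are within a factor $B=3/\vartheta$ of each other. For $j\in\Z$ put
\[ Y_j:=\{y\in\Omega:B^j\leq|\xi(y)|<B^{j+1}\},\qquad Z_j:=\{z\in\Omega+\gamma(I):B^{j-1}\leq|\eta(z)|<B^{j+2}\}. \]
Let $\mu_j$ be the measure of the remaining edges with $y\in Y_j$; these have $z\in Z_j$. By the Cauchy--Schwarz inequality in $z$ and (G1), splitting according to whether $|t-t'|\leq a$,
\[ \mu_j^2\lesssim|Z_j|\big(a|Y_j|+a^{-1}|Y_j|^2\big)\quad\text{for all }a>0. \]
Thus $\mu_j\lesssim(|Y_j|+|Z_j|)^{5/4}$, and so $\delta^C\leq\sum_j\mu_j\lesssim(\max_j\mu_j)^{1/5}$.

Choose $j$ with $\mu_j\geq\delta^C$. Divide $\xi$ and $\eta$ by $B^{j+2}$, which is at least $L/2$, and set them equal to $0$ outside $Y_j$ and $Z_j$. Renaming a fixed power of $\delta$ as $\delta$, we have arrived at
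\begin{equation}\label{eq:bounded}
|\xi|,|\eta|\leq1,\qquad|E|\geq\delta,\qquad|\varphi_e|\geq\delta\ \text{ and }\ |\varphi_e\cdot v(t)|\leq2/L\ \text{ on }E.
\end{equation}

\smallskip\noindent\emph{Step 2: continuity over a range of scales.}
Let $K$ and $C_1$ be large integer constants. The exponents $C$ below do not depend on them. Put $N_1:=C_1\lceil\log(1/\delta)\rceil$. Let $\eps_0\sim\delta^K$ be a power of $2$, and put
\[ \eps_j:=\eps_0^{K^j},\qquad0\leq j\leq N:=CN_1\lceil\log(1/\delta)\rceil. \]
We have $\log\log(1/\eps_N)\lesssim\log^2(1/\delta)\lesssim c^2\log\log L$. Hence $\eps_N\geq2/L$ if $c$ is small.

We claim that there are an index $j_0$ and a set $E'\subseteq E$ with $|E'|\geq\delta^C$ such that, for endpoints of edges of $E'$ and $j_0<j\leq j_0+N_1$,
\begin{equation}\label{eq:holder}
\begin{aligned}
|y-y'|\leq\eps_j^{11}&\ \Longrightarrow\ |\xi(y)-\xi(y')|\leq\delta^{-C}\eps_j,\\
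|z-z'|\leq\eps_j^{11}&\ \Longrightarrow\ |\eta(z)-\eta(z')|\leq\delta^{-C}\eps_j.
\end{aligned}
\end{equation}
We describe the construction for $y$ and $\xi$. It is performed simultaneously for $z$ and $\eta$, with $-\gamma$ in place of $\gamma$.

Let $\nu_y$ be the image of Lebesgue measure on $I$ under $t\mapsto(t,\eta(y+\gamma(t)))$. Partition $I\times[-1,1]^2$ into $O(\eps_j^{-3})$ \emph{$j$-boxes} of side $\eps_j$. Partition the plane into dyadic \emph{$j$-squares} of side $\eps_j^{10}$. Let $\overline{\nu}_{j,y}$ be the average of $\nu_{y'}$ over the $j$-square containing $y$. Applying (G3) to each box gives
\[ \int_\Omega\sum_{j\text{-boxes }b}|\nu_y(b)-\overline{\nu}_{j,y}(b)|\dd y\lesssim\eps_j^{-3}\eps_j^{5}. \]
Outside a set of measure $O(\sum_j\eps_j)=O(\eps_0)$, the point $y$ therefore satisfies, for all $j$,
\begin{equation}\label{eq:typical}
\sum_{j\text{-boxes }b}|\nu_y(b)-\overline{\nu}_{j,y}(b)|\leq\eps_j,
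\end{equation}
and it lies at distance more than $\eps_j^{11}$ from the boundary of its $j$-square. Delete the edges at exceptional points. Also delete the edges at points $y$ with $|\{t:(y,t)\in E\}|<\delta^2$. We lose measure $O(\delta^2)$.

For the remaining points put
\[ \Sigma_j(y):=\{(t,\zeta):|(\xi(y)-\zeta)\cdot v(t)|\leq\eps_j\},\qquad n_y(j):=\nu_y(\Sigma_j(y)). \]
The sequence $n_y(j)$ is nonincreasing and stays in $[\delta^2,|I|]$, by \eqref{eq:bounded}. So the inequality
\begin{equation}\label{eq:stable}
n_y(j_0+N_1)\geq\tfrac23\,n_y(j_0)
\end{equation}
fails for only $O(\log(1/\delta))$ multiples $j_0$ of $N_1$. By the choice of $N$, each edge has such a multiple for which \eqref{eq:stable} holds at both endpoints. Fix the most popular $j_0$ and keep the corresponding edges.

Let $S_j(y)$ be the union of the $j$-boxes that meet $\Sigma_j(y)$. On this set $|(\xi(y)-\zeta)\cdot v(t)|\lesssim\eps_j$. All our measures have Lebesgue measure as their $t$-marginal. Hence (G2) shows that, for any one of them,
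\begin{equation}\label{eq:overlap}
\nu\big(S_j(y)\cap S_j(y')\big)\lesssim\eps_j/|\xi(y)-\xi(y')|.
\end{equation}
Take $j=j_0+1$ and consider the remaining points in one $j$-square, with common average measure $\overline{\nu}$. Each has $\overline{\nu}(S_j(y))\geq\delta^2/2$ by \eqref{eq:typical}. By \eqref{eq:overlap} and the Cauchy--Schwarz inequality, any family of their values $\xi(y)$ that is $\delta^{-5}\eps_j$-separated has $O(\delta^{-4})$ members. So these values are covered by $O(\delta^{-4})$ discs of radius $\delta^{-5}\eps_{j_0+1}$. In each square keep only the edges that belong to the most popular disc. Doing this first for $y$ and then for $z$ leaves a set $E'$ of measure at least $\delta^C$.

To verify \eqref{eq:holder}, let $|y-y'|\leq\eps_j^{11}$. The two points share their $j$-square, and hence their $(j_0+1)$-square. So $\xi(y)$ and $\xi(y')$ lie in the same disc. For large $K$ it follows that $S_j(y)$ and $S_j(y')$ are both contained in $\Sigma_{j_0}(y)$. By symmetry we may assume that $n_{y'}(j)\geq n_y(j)$. By \eqref{eq:typical}, both sets then have $\nu_y$-measure at least $n_y(j)-2\eps_j$. By \eqref{eq:stable}, $\nu_y(\Sigma_{j_0}(y))\leq\frac32n_y(j)$. Therefore
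\[ \nu_y\big(S_j(y)\cap S_j(y')\big)\geq\tfrac12n_y(j)-4\eps_j\geq\delta^2/4. \]
Now \eqref{eq:overlap} gives \eqref{eq:holder}.

\smallskip\noindent\emph{Step 3: finding an almost full cube.}
Partition $\R^2\times I$ into dyadic cubes of side $s_j:=\eps_j^{12}$, and let $\alpha$ be as in Lemma~\ref{lm:local}. There are $j$ with $j_0<j<j_0+N_1$ and a cube $Q$ of side $s:=s_j$ such that $E'$ meets all but a proportion $\alpha$ of its subcubes of side $s_{j+1}$. Otherwise we would have $\delta^C\leq|E'|\lesssim(1-\alpha)^{N_1-1}$, which is false for large $C_1$.

Let $Y$ and $Z$ be the sets of the two endpoints of the edges in $E'\cap Q$. Let $\xi_0$ and $\eta_0$ be the values of $\xi$ and $\eta$ at the endpoints of one such edge. Choose a finite $s_{j+1}$-net in $Y$. For every $y\in\R^2$, define $\widetilde{\xi}(y)$ to be the value of $\xi$ at a nearest point of this net. Define $\widetilde{\eta}$ from $Z$ in the same way.

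By \eqref{eq:holder} at level $j$, these functions take values within $\beta:=\delta^{-C}\eps_j$ of $\xi_0$ and $\eta_0$. By \eqref{eq:holder} at level $j+1$ and by \eqref{eq:bounded}, on every subcube that meets $E'$ we have
\[ \big|\big(\widetilde{\xi}(y)-\widetilde{\eta}(y+\gamma(t))\big)\cdot v(t)\big|\lesssim\delta^{-C}\eps_{j+1}=\delta^{-C}s^{K/12}. \]
For large $K$ the left hand side is thus at most $s^{400}$. Lemma~\ref{lm:local} gives $|\xi_0-\eta_0|\lesssim\delta^{-C}\eps_0\lesssim\delta^{K-C}$. For large $K$ this contradicts the bound $|\xi_0-\eta_0|\geq\delta$ in \eqref{eq:bounded}.
\end{proof}

\end{document}
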